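\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=3pt, itemsep=0pt,partopsep=0pt}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
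\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Splitting of morphisms to abelian varieties]{A numerical criterion for the splitting of morphisms to abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$, and let $f:X\to A$ be a surjection onto an abelian variety. Fan and Zhang proved that $f$ is locally trivial after an isogeny if $-K_X$ is nef. We replace nefness by the vanishing of one intersection number. If $\gamma$ is a curve class of least degree over a general curve class of $A$, then $K_X\cdot\gamma\ge0$, and equality holds for some such $\gamma$ if and only if $\Aut^0(X)$ acts transitively on $A$. We also extend the theorems of Fan and Zhang to proper algebraic spaces, and to pseudo-effective anticanonical divisors whose asymptotic multiplicities are less than $1$. This constant is optimal. The results hold for pairs, with no condition on the Cartier index.
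\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $p>0$.

Positivity of the anticanonical divisor forces the Albanese morphism to be a fiber bundle. Over $\mathbb C$, this was shown by Kawamata \cite{Kaw85} when $K_X\equiv0$, and by Cao \cite{Cao19} when $X$ is smooth projective and $-K_X$ is nef. It remains true for compact K\"ahler manifolds \cite{NW23}. For projective klt pairs, Li and Xu \cite{LX26} show that the Albanese morphism is homogeneous under $\Aut^0(X)$. Weaker conditions than nefness are studied in \cite{EIM23}.

In characteristic $p$ the fibers may be non-reduced. Let $(X,\Delta)$ be a strongly $F$-regular projective pair such that $-(K_X+\Delta)$ is nef, with Cartier index prime to $p$. The following is known.
\begin{itemize}
\item The Albanese morphism is surjective \cite[Theorem~1.3]{EP23}.
\item It is isotrivial when its geometric generic fiber is strongly $F$-regular; see \cite{PZ26,Eji23,Zha26}.
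\item Fan and Zhang \cite[Theorems~1.1 and~1.2]{FZ26} removed the condition on the fiber. Every surjection from $X$ onto an abelian variety is Zariski locally trivial after an isogeny. If $-(K_X+\Delta)$ is numerically semiample, then it is semiample, and one obtains a product.
\end{itemize}

Nefness is far from necessary for such a splitting, since the fiber of a product is arbitrary. Moreover, the proofs above depend on an ample divisor on $X$. This suggests two questions.

\begin{ques}\label{q1}
Which numerical condition on $K_X$ is equivalent to the splitting?
\end{ques}

\begin{ques}\label{q2}
Does the splitting persist if $X$ is only proper, or if $-K_X$ is only pseudo-effective with small base loci?
\end{ques}

We answer both. Let $f:X\to A$ be a morphism to an abelian variety. We call $f$ \emph{homogeneous} for $(X,\Delta)$ if a connected algebraic group $G$ acts on $X$, preserves $\Delta$, and makes $f$ equivariant for a surjective homomorphism $G\to A$. By Proposition~\ref{prop:hom}, this implies the conclusion of Fan and Zhang:
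\begin{itemize}
\item[(LT)] $f$ is flat and surjective, and there are an isogeny $A'\to A$, a Zariski open cover $A'=\bigcup U_i$ and $U_i$-isomorphisms
\[
(X,\Delta)\times_AU_i\cong(X_0,\Delta|_{X_0})\times_kU_i,\qquad X_0=f^{-1}(0).
\]
\end{itemize}

Suppose that $X$ is projective. Choose an ample Cartier divisor $B$ and a class $\gamma_0$ in the interior of the cone of curves $\NE(X)$, for instance $\gamma_0=B^{\dim X-1}$. On the set
\[
\{\gamma\in\NE(X)\mid f_*\gamma=f_*\gamma_0\}
\]
the degree $B\cdot\gamma$ attains its minimum. A class at which it does so, for some choice of $B$ and $\gamma_0$, will be called \emph{$f$-minimal}.

\begin{thm}\label{thm:criterion}
Let $(X,\Delta)$ be a strongly $F$-regular projective pair, and let $f:X\to A$ be a morphism to an abelian variety whose image generates $A$. Then
\[
(K_X+\Delta)\cdot\gamma\ge0
\]
for every $f$-minimal class $\gamma$, and the following are equivalent:
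\begin{enumerate}
\item equality holds for some $f$-minimal class;
\item $f$ is homogeneous for $(X,\Delta)$.
\end{enumerate}
In that case $f$ satisfies \textup{(LT)}. If $f$ is the Albanese morphism, these conditions are also equivalent to equality for every $f$-minimal class.
\end{thm}

No positivity is assumed here, so the theorem applies in every Kodaira dimension. If $-(K_X+\Delta)$ is nef, then (1) is automatic, and we recover \cite[Theorem~1.2]{FZ26} without the condition on the index.

For Question~\ref{q2}, let $a_{X,\Delta}(v)$ denote the log discrepancy of a real valuation $v$ of $k(X)$, and let $\sigma_v$ denote Nakayama's asymptotic multiplicity. Both are recalled in Section~\ref{sec:notation}.

\begin{thm}\label{thm:proper}
Let $(X,\Delta)$ be a pair, where $X$ is a normal proper variety or algebraic space. Suppose that $N=-(K_X+\Delta)$ is pseudo-effective and that
\begin{equation}\label{eq:pklt}
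\sigma_v(N)<a_{X,\Delta}(v)
\end{equation}
for every nontrivial real valuation $v$ with $a_{X,\Delta}(v)<\infty$.
\begin{enumerate}
\item The Albanese morphism is a fibration, homogeneous for $(X,\Delta)$. Every surjective morphism $f:X\to A$ to an abelian variety satisfies \textup{(LT)}.
\item If $N\equiv D$ with $D$ a semiample $\Q$-Cartier divisor, then $N\sim_\Q D$, and for every such $f$ there is an isogeny $A'\to A$ with
\[
(X,\Delta)\times_AA'\cong(X_0,\Delta|_{X_0})\times_kA'\quad\text{over }A'.
\]
\end{enumerate}
\end{thm}

Condition \eqref{eq:pklt} is a valuative form of the potentially klt condition of Choi and Park \cite{CP16}. It can be checked in the following cases.

\begin{cor}\label{cor:cases}
Let $X$ be a normal proper algebraic space. The conclusions of Theorem~\ref{thm:proper} hold if either
\begin{enumerate}[\upshape(a)]
\item $(X,\Delta)$ is strongly $F$-regular and $-(K_X+\Delta)$ is nef; or
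\item $X$ is smooth, $\Delta=0$, and $-K_X$ is pseudo-effective with $\sigma_x(-K_X)<1$ at every closed point $x$.
\end{enumerate}
\end{cor}

\textbf{Strategy of the proof.}
We keep the idea of \cite{FZ26} of twisting a polarization by the Poincar\'e bundle. The tools used there, namely Ejiri's theorem and Fujita vanishing, need nefness and projectivity, so we proceed differently.

Take a curve $C\to\widehat A$. The Harder--Narasimhan filtrations of direct images on $C$ give a multiplicative filtration on the sections of all divisors on $X\times C$, as in \cite{BC11,CP21,XZ20}. The Cartier operator is compatible with this filtration. From this we produce valuations $v$ which compute the asymptotic slopes, together with functionals $\ell$ which behave like curve classes, such that
\[
a_{X,\Delta}(v)\le\ell(K_X+\Delta).
\]
Under the hypothesis of either theorem, this inequality shows that the sections of maximal slope embed a big open subset of $X$. They form a projectively flat bundle on $C$. As in \cite{PZ26,Zha26}, such a bundle gives an isotrivial family. We obtain formal automorphisms of the open subset, which extend to $X$ and algebraize.

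\begin{examp}
Let $E$ be an elliptic curve.

(1) \emph{The constant in Corollary~\ref{cor:cases}\textup{(b)} is optimal.} Let $X$ be the blow-up of $E\times\mathbb P^1$ at a point. Let $\Sigma$ be the strict transform of the curve $E\times\{t\}$ through that point, and let $\Sigma'$ be the preimage of another such curve. Then $-K_X\sim\Sigma+\Sigma'$ with $\Sigma$ smooth and $\Sigma'$ nef, so $\sigma_x(-K_X)\le1$ everywhere. But $X\to E$ has exactly one reducible fiber.

(2) Let $X=\mathbb P(\cO_E\oplus L)$ with $\deg L\ge0$. The minimal classes are the positive multiples of a section $\Sigma$ with $\Sigma^2=-\deg L$, and $K_X\cdot\Sigma=\deg L$. Thus $X\to E$ is homogeneous exactly when $\deg L=0$. In particular, homogeneity is stronger than (LT).

(3) Let $\tau:Z\to E$ be a finite morphism from a curve of genus at least two, and let $f:E\times Z\to E$ be the projection. For $H$ ample on $E$, take $B=(f-\tau\circ p_Z)^*H+f^*H$. Then the graph of $\tau$ is $f$-minimal and has positive canonical degree, although $f$ is homogeneous. So the last assertion of Theorem~\ref{thm:criterion} does not extend to all $f$.
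\end{examp}

\subsection{Further remarks and questions}
We do not prove Theorem~\ref{thm:proper} for all klt pairs with $N$ nef. Our valuations need not be divisorial, and without a log resolution we do not know the answer to the following.

\begin{ques}
If $(X,\Delta)$ is klt, is $a_{X,\Delta}(v)>0$ for every nontrivial real valuation $v$?
\end{ques}

We also do not know an analogue of Theorem~\ref{thm:criterion} for non-projective $X$, where the cone of curves may contain lines.

\section{Notation and conventions}\label{sec:notation}

\begin{itemize}
\item A \emph{pair} $(X,\Delta)$ consists of a normal integral algebraic space $X$, proper over $k$, and an effective $\Q$-divisor $\Delta$ with $K_X+\Delta$ $\Q$-Cartier. Local conditions on algebraic spaces are understood \'etale locally. A \emph{fibration} is a proper morphism $f$ with $f_*\cO=\cO$. The isomorphisms in (LT) respect the closed subspaces defined by the ideals $\cO_X(-m\Delta)$, for $m\Delta$ integral.

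\item By Chow's lemma \cite{Knu71} we fix a birational morphism $\mu:\widetilde X\to X$ with $\widetilde X$ normal and projective. If $X$ is projective, we take $\widetilde X=X$. A $\Q$-Cartier divisor is nef, pseudo-effective or numerically trivial if its pullback is. An open subset is \emph{big} if its complement has codimension at least two.

\item We write $q=p^e$. The pair is \emph{strongly $F$-regular} if, locally, for every effective divisor $E$ the map
\begin{equation}\label{eq:split}
\cO_X\longrightarrow F^e_*\cO_X(\lceil(q-1)\Delta\rceil+E)
\end{equation}
splits for some $e>0$. This is preserved by extensions of the algebraically closed ground field.

\item We fix a rational top form with divisor $K_X$. It identifies the Cartier operator with an additive map $\varphi:k(X)\to k(X)$ satisfying $\varphi(g^ph)=g\varphi(h)$. By duality, the splittings of \eqref{eq:split} are the maps $\varphi^e(h\,\cdot)$ with
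\[
\varphi^e(h)=1,\qquad \dv(h)+(1-q)K_X\ge(q-1)\Delta+E.
\]

\item Valuations are real and trivial on the ground field. For a $\Q$-Cartier divisor $D$, the number $v(D)$ is computed from a local equation of a multiple of $\mu^*D$ at the center of $v$. The \emph{log discrepancy} of $v$ is
\[
a_{X,\Delta}(v)=\sup\Big\{\frac{v(h)}{q-1}\ \Big|\ e>0,\ \varphi^e(h)=1\Big\}-v(K_X+\Delta);
\]
compare \cite{Can20}. It is zero for the trivial valuation. For a divisorial valuation it is the usual log discrepancy, as one sees by choosing the top form to be a generator along the divisor.

\item Let $N$ be pseudo-effective, and let $B$ be ample on $\widetilde X$. We set
\[
\sigma_v(N)=\lim_{\varepsilon\to0^+}\inf\{v(\Gamma)\mid 0\le\Gamma\sim_\Q\mu^*N+\varepsilon B\}.
\]
This vanishes if $N$ is nef or $v$ is trivial. At a smooth point $x$ we put $\sigma_x=\sigma_{\ord_x}$.

\item For an abelian variety $A$, we denote by $\cP$ the Poincar\'e class on $A\times\widehat A$, and also its pullbacks. A class $\theta\in N^1(A)_\R$ defines $\phi_\theta\in\mathrm{Hom}(A,\widehat A)\otimes\R$. A subvariety \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety. A translation-invariant vector bundle on $A$ is numerically flat \cite[Theorem~4.17]{Muk78}.

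\item The Albanese variety of $X$ is the dual of $\Pic^0(X)_{\rm red}$. A numerically trivial line bundle has a power in $\Pic^0(X)$; see \cite{Bro12} for the finiteness theorems needed for algebraic spaces. The functor $\Aut(X)$ is a group scheme locally of finite type \cite{Art69}. If a smooth connected group $G$ acts on $X$, then by the rigidity lemma every $f:X\to A$ is equivariant for a homomorphism $G\to A$.
\end{itemize}

\section{Valuations and isotriviality}

\subsection{Log discrepancies}

\begin{lem}\label{lem:disc}
Let $v$ be a valuation of $k(X)$.
\begin{enumerate}
\item If $v$ is nontrivial and $(X,\Delta)$ is strongly $F$-regular at its center, then $a_{X,\Delta}(v)>0$.
\item Suppose that $X$ is smooth, and let $x$ be a closed point in the closure of the center. Then $v(E)\le\ord_x(E)\,a_{X,0}(v)$ for every effective $\Q$-divisor $E$.
\item Suppose that $(X,\Delta)$ is projective and strongly $F$-regular. Given a family of effective Cartier divisors over a base of finite type, there is $\delta>0$ such that $a_{X,\Delta}(v)\ge\delta\,v(E)$ for all $v$ and all members $E$. The same $\delta$ works over every algebraically closed extension of $k$.
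\end{enumerate}
\end{lem}

\begin{proof}
We may pass to an \'etale chart and an extension $v'$ of $v$ centered on it, because $a(v)\ge a(v')$. To see this, note that $\cO_{v'}$ is a localization of an \'etale $\cO_v$-algebra. It therefore has the same value group, and is generated by $q$-th powers as an $\cO_v$-module. If $\varphi^e(h')=1$, write $h'=\sum h_ib_i^q$ with $b_i\in\cO_{v'}$, $h_i\in k(X)$ and $v(h_i)\ge v'(h')$. Then $v(\varphi^e(h_i))\le0$ for some $i$. The element $h=h_i/\varphi^e(h_i)^q$ satisfies $\varphi^e(h)=1$ and $v(h)\ge v'(h')$.

If $E$ is Cartier and \eqref{eq:split} splits at the center of $v$, the definition gives
\[
a_{X,\Delta}(v)\ge v(E)/(q-1).
\]
This proves (1). For (2), we may assume that $E=\dv(u)$ near $x$. If $j\ord_x(u)<q$, then $u^j\notin\mathfrak m_x^{[q]}$, so \eqref{eq:split} splits for $jE$. Now let $e\to\infty$.

For (3), let $S$ be the base. The splitting of \eqref{eq:split} is equivalent to the surjectivity of the trace map
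\[
F^e_*\cO_X(\lfloor(1-q)(K_X+\Delta)\rfloor-E)\to\cO_X.
\]
These maps are the fibers of a relative trace map on $X\times S$. Hence for each $e$ the locus of surjectivity is open in $X\times S$. These loci cover $X\times S$, so finitely many of them suffice.
\end{proof}

\subsection{Slopes of sections}\label{sec:slopes}

Fix a smooth projective curve $C$, and let $\Omega$ be an algebraic closure of $k(C)$. Let $\cE$ be a vector bundle on $C$. After a Frobenius pullback, its Harder--Narasimhan factors are strongly semistable, and tensor products of strongly semistable bundles are strongly semistable \cite[Theorems~2.7 and~6.1]{Lan04}. We always divide degrees on a finite cover of $C$ by the degree of the cover. In this way the Harder--Narasimhan filtration becomes a decreasing filtration of $\cE\otimes\Omega$ indexed by slopes.

Let $s(x)$ be the largest slope whose step contains $x$, with $s(0)=\infty$. Write $\mu_{\max}(\cE)$ for the largest finite value of $s$. Then
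\[
s(x+y)\ge\min\{s(x),s(y)\},\qquad s(x\otimes y)\ge s(x)+s(y).
\]
Homomorphisms of bundles do not decrease $s$, and pullback by $F_C^e$ multiplies it by $q$.

Let $\Lambda$ be the group of Weil divisors on $X\times C$. For $D\in\Lambda$, put
\[
\cE(D)=p_{C*}\cO_{X\times C}(D).
\]
A nonzero homogeneous element $g=g_0\chi^D$ of the group algebra $\Omega(X)[\Lambda]$ has \emph{degree} $D$ and divisor $\dv(g)=\dv(g_0)+D_\Omega$ on $X_\Omega$. Those with effective divisor span the ring
\[
R=\bigoplus_{D\in\Lambda}H^0(X_\Omega,D_\Omega)=\bigoplus_{D\in\Lambda}\cE(D)\otimes\Omega.
\]
For nonzero homogeneous $g,g'\in R$ we have $s(gg')\ge s(g)+s(g')$. Hence
\[
\bar s(g)=\lim_{n\to\infty}s(g^n)/n
\]
exists. It satisfies $\bar s\ge s$, $\bar s(g^n)=n\bar s(g)$ and $\bar s(gg')\ge\bar s(g)+\bar s(g')$.

The limit is finite, because $\mu_{\max}(\cE(nD))=O(n)$. Indeed, $D$ is locally bounded above by a principal divisor. So sections of $nD$ have poles of order $O(n)$ along each exceptional divisor of $\widetilde X\times C$. Therefore $\cE(nD)$ embeds in $H^0(\widetilde X,nB)\otimes M^{\otimes n}$ for a fixed ample $B$ and a fixed line bundle $M$ on $C$.

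Since $\Omega$ is perfect, $\varphi$ extends to $\Omega(X)$. A \emph{splitting element} of level $e$ is an element
\[
h=h_0\chi^{(1-q)K_X}\in\Omega(X)[\Lambda]\qquad\text{with }\varphi^e(h_0)=1.
\]
It need not belong to $R$.

\begin{lem}\label{lem:trace}
Let $g\in R$ be nonzero and homogeneous, and let $h$ be a splitting element of level $e$.
\begin{enumerate}
\item If $g^{q-1}h\in R$, then $(q-1)s(g)\ge\bar s(g^{q-1}h)$.
\item If $gh\in R$, then $\bar s(g)\ge\bar s(gh)$.
\end{enumerate}
\end{lem}

\begin{proof}
The trace of the relative Frobenius of $X\times C\to C$ gives homomorphisms
\[
\cE(q^nD+(1-q^n)K_X)\longrightarrow F_C^{ne*}\cE(D).
\]
Over $\Omega$ they induce $\varphi^{ne}$. Thus $s(\varphi^{ne}(x))\ge s(x)/q^n$. Put $j=(q^n-1)/(q-1)$. By induction $\varphi^{ne}(h_0^j)=1$, so
\[
g=\varphi^{ne}(g^{q^n}h^j)=\varphi^{ne}\big(g\cdot(g^{q-1}h)^j\big).
\]
Hence $q^ns(g)\ge s(g)+s((g^{q-1}h)^j)$. Letting $n\to\infty$ proves (1). For (2), part (1) gives
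\[
(q-1)\bar s(g)\ge\bar s(g^{q-2}\cdot gh)\ge(q-2)\bar s(g)+\bar s(gh).\qedhere
\]
\end{proof}

\subsection{Admissible valuations}

\begin{defn}
Let $v$ be a valuation of $\Omega(X)$ over $\Omega$, and let $w:\Lambda\to\R$ be additive. Put $w(g_0\chi^D)=v(g_0)+w(D)$. We call $(v,w)$ \emph{admissible} if $w(g)\ge s(g)$ for all homogeneous $g\in R$, and $w(h)\le0$ for all splitting elements $h$.
\end{defn}

The next proposition takes the place of a semipositivity theorem.

\begin{prop}\label{prop:val}
Let $U\subset X_\Omega$ be a nonempty strongly $F$-regular affine open subscheme. Let $g\in R$ be nonzero and homogeneous, and suppose that $\dv(g)$ contains every prime divisor disjoint from $U$. Then there is an admissible pair $(v,w)$ with $w(g)=\bar s(g)$.
\end{prop}

\begin{proof}
Extend $s$ to $R$ by taking the minimum over homogeneous components. Let $\mathfrak M$ be the space of semivaluations $w:R\to\R\cup\{\infty\}$ with $w\ge s$, under pointwise convergence. This is the Berkovich spectrum of $R$ for the norm $\exp(-s)$. By \cite[Theorems~1.2.1 and~1.3.1]{Ber90}, it is compact, and
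\[
\bar s(x)=\min_{w\in\mathfrak M}w(x).
\]

Let $c\in R$ be nonzero and homogeneous. By strong $F$-regularity there is a splitting element $h$ with $\dv(h)\ge\dv(c)$ on $U$. For $j\gg0$ we can then write
\begin{equation}\label{eq:divide}
g^jh=cc',\qquad c'\in R.
\end{equation}
Lemma~\ref{lem:trace}(2) gives $\bar s(g^nc)+\bar s(c')\le\bar s(g^{n+j}h)\le(n+j)\bar s(g)$. Choose $w_n\in\mathfrak M$ with $w_n(g^nc)=\bar s(g^nc)$. Since $w_n(c)\ge s(c)$, we find
\[
w_n(g)\le\bar s(g)+O(1/n).
\]

Suppose that $b,b'\in R$ are homogeneous, that $b/b'$ is a splitting element, and that $b$ divides $c$. By Lemma~\ref{lem:trace}(2) again,
\[
w_n(g^ncb'/b)\ge\bar s(g^ncb'/b)\ge\bar s(g^nc)=w_n(g^nc).
\]
The last number is finite, so $w_n(b)\le w_n(b')$.

Any finite set of pairs $(b,b')$ can be treated with a single $c$. By compactness there is $w\in\mathfrak M$ such that $w(g)=\bar s(g)$, and $w(b)\le w(b')$ whenever $b/b'$ is a splitting element. Applied to \eqref{eq:divide}, this gives $w(cc')\le w(g^j)<\infty$. Hence $w$ is finite on all nonzero homogeneous elements. Its extension to their quotients is the required pair.
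\end{proof}

Let $(v,w)$ be admissible, and let $D$ be a $\Q$-divisor on $X\times C$. If $D$ is $\Q$-Cartier, define
\[
\ell(D)=w(D)-v(D).
\]
If $v$ is trivial, we use the same definition for all $D$, with $v(D)=0$. In either case,
\begin{equation}\label{eq:wg}
w(g)=v(\dv(g))+\ell(D)\qquad\text{for $g$ of degree $D$}.
\end{equation}

\begin{lem}\label{lem:ell}
Let $(v,w)$ be admissible.
\begin{enumerate}
\item If $D$ is effective, then $w(D)\ge0$. For $u\in k(X\times C)^*$ we have $w(\dv u)=v(u)$. On a fiber of $X\times C\to C$, the value of $\ell$ is $1$.
\item With log discrepancies computed on $X_\Omega$,
\[
a_{X,\Delta}(v)+w(\Delta)\le\ell(K_X+\Delta).
\]
\item If $X$ is projective, then $\ell$ induces a linear form on $N^1(X\times C)_\R$ which is nonnegative on nef classes.
\item If $N$ is a pseudo-effective $\Q$-Cartier divisor on $X$, then $\ell(N)\ge-\sigma_{v_0}(N)$, where $v_0=v|_{k(X)}$.
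\end{enumerate}
\end{lem}

\begin{proof}
(1) A global section of $\cE(D)$ has $s\ge0$. Apply this to $\chi^D$, to $u\chi^{-\dv u}$ and to its inverse. If $D$ is a fiber, then $s(\chi^{\pm D})=\pm1$, so $w(D)=1$.

(2) If $\varphi^e(h_0)=1$, then $v(h_0)\le(q-1)w(K_X)$ by admissibility. Take the supremum.

(3) By (1), $\ell$ respects linear equivalence. An ample divisor is $\Q$-linearly equivalent to an effective $D$ with $v(D)=0$, and then $\ell(D)=w(D)\ge0$. The assertion follows by taking limits.

(4) Let $0\le\Gamma\sim_\Q\mu^*N+\varepsilon B$. By (1),
\[
0\le w(\mu_*\Gamma)=\ell(N)+v(\Gamma)+\varepsilon\big(w(\mu_*B)-v(B)\big).
\]
Take the infimum over $\Gamma$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Isotriviality}

We now turn bounds on $\ell(K_X+\Delta)$ into automorphisms.

\begin{prop}\label{prop:aut}
Let $(X,\Delta)$ be a pair with $\lfloor\Delta\rfloor=0$. Let $f:X\to A$ and $\iota:C\to\widehat A$ be morphisms whose images generate $A$ and $\widehat A$. For an ample Cartier divisor $B$ on $\widetilde X$, put
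\[
\cL=\mu_*B+(f\times\iota)^*\cP\in\Lambda,\qquad\lambda=\sup_{n>0}\frac{\mu_{\max}(\cE(n\cL))}{n}.
\]
Suppose that for every admissible pair, $\ell(\cL)$ is defined, $a_{X,\Delta}(v)\ge0$, and
\begin{equation}\label{eq:hyp}
\ell(K_X+\Delta)\le\ell(\cL)-\lambda.
\end{equation}
Then $f$ is homogeneous for $(X,\Delta)$.
\end{prop}

\begin{proof}
Choose a big open $X^\circ\subset X$ over which $\mu$ is an isomorphism, and on which $X$ and $\operatorname{Supp}\Delta$ are smooth. Then $(X^\circ,\Delta)$ is strongly $F$-regular. Below, $S$ denotes either $0$ or a component of $\Delta$.

\emph{Step 1. For $n\gg0$, the sections of $n\cL-S$ with $s\ge n\lambda$ generate $\cO(n\cL-S)$ on $X^\circ_\Omega$. For $S=0$ they define an immersion of $X^\circ_\Omega$.}

Fix $x\in X^\circ_\Omega$. Choose a section $c_0$ of a multiple of $B+\cP$ on $\widetilde X_\Omega$ which vanishes outside $X^\circ_\Omega$ but not at $x$. Its nonvanishing locus $U\subset X^\circ_\Omega$ is affine. Choose a splitting element $h$ such that $\Gamma=\dv(h)/(q-1)$ satisfies $\Gamma\ge\Delta$ on $U$. A large power $c$ of $c_0$, of degree $n_0\cL$ say, satisfies
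\[
\dv(c)+\Gamma-\Delta\ge\dv(c_0)\quad\text{on }X_\Omega.
\]

Let $0\ne g\in R$ have degree $(n-n_0)\cL-S$. Then $y=(cg)^{q-1}h$ belongs to $R$, and Proposition~\ref{prop:val} gives an admissible pair with $w(y)=\bar s(y)$. By \eqref{eq:wg},
\begin{align*}
w(g)&\ge(n-n_0)\ell(\cL)-w(S),\\
w(c)+\frac{w(h)}{q-1}&=v(\dv(c)+\Gamma-\Delta)+n_0\ell(\cL)-\ell(K_X+\Delta)+w(\Delta)\\
&\ge n_0\ell(\cL)-\ell(K_X+\Delta).
\end{align*}
Fix $b>0$ with $S\le b\Delta$, and put $t=\ell(\cL)-\lambda$. By Lemma~\ref{lem:ell} and \eqref{eq:hyp},
\[
0\le w(\Delta)\le\ell(K_X+\Delta)\le t.
\]
Thus, for $n\ge b+1$, Lemma~\ref{lem:trace}(1) gives
\[
s(cg)\ge\frac{w(y)}{q-1}\ge n\lambda+(n-b-1)t\ge n\lambda.
\]
Finitely many of the sections $c$ have no common zero on $X^\circ_\Omega$. For $j\gg0$, the sections of $j\cL-S$ generate on $X^\circ_\Omega$, and those of $j\cL$ give an immersion. This proves Step~1.

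\emph{Step 2. An isotrivial family.}
Fix such an $n$. After a finite cover of $C$, the spaces of Step~1 are the generic fibers of subbundles $\cV_S\subset\cE(n\cL-S)$. Put $\cV=\cV_0$. By the definition of $\lambda$, all $\cV_S$ are strongly semistable of slope $n\lambda$, and $\cV_S\subset\cV$. Set
\[
\mathcal K_i=\ker\big(\Sym^i\cV\to\cE(in\cL)\big).
\]
The source is strongly semistable of slope $in\lambda$, and the target has $\mu_{\max}\le in\lambda$. So $\mathcal K_i$ is zero or strongly semistable of slope $in\lambda$. After a further finite cover and a twist of $\cV$ by a line bundle, all these bundles are numerically flat.

Numerically flat bundles on a curve form a neutral Tannakian category \cite[Section~6]{Lan11}. Hence there is a torsor of finite type over the curve on which $\cV$ and the inclusions $\cV_S\subset\cV$ and $\mathcal K_i\subset\Sym^i\cV$ all become constant. Choose a smooth connected curve $C'$, not necessarily complete, which maps to this torsor and dominates $C$.

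The scheme $\operatorname{Proj}\bigoplus_i\Sym^i\cV/\mathcal K_i$ is the closure of the image of the immersion of Step~1. Over $C'$ it becomes a product $Y\times C'$. After shrinking $C'$, we obtain an open immersion over $C'$
\[
j:X^\circ\times C'\hookrightarrow Y\times C',\qquad j^*\cO_Y(1)\cong\cO(n\cL).
\]
Moreover, $(S\cap X^\circ)\times C'$ is the inverse image of a closed subscheme of $Y$, namely the one cut out by $\cV_S$.

\emph{Step 3. A formal family of automorphisms.}
Fix a closed point $o\in C'$, with infinitesimal neighborhoods $C'_m$ and complete local ring $\widehat\cO$. Over $C'_m$, the open immersions $j$ and $j_o\times\mathrm{id}$ have the same image. They therefore differ by an automorphism $\rho_m$ of $X^\circ\times C'_m$. These automorphisms are compatible, reduce to the identity, and preserve each $S$. They come with compatible isomorphisms
\[
\rho_m^*\cO(n\cL)\cong\cO(n\cL_o),
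\]
where $\cO(n\cL_o)$ is the restriction to $X\times\{o\}$, regarded as a constant family.

We may view $\rho_m$ as an automorphism of the \'etale sheaf of algebras $\cO_{X^\circ}\otimes_k\cO_{C'_m}$. Since $X$ is normal and $X^\circ$ is big, pushing forward to $X$ extends it to $X\times C'_m$. The extension preserves the ideals $\cO_X(-S)$, and the displayed isomorphisms extend in the same way. By Grothendieck's existence theorem \cite[Chapter~V]{Knu71}, we obtain an automorphism $\rho$ of $X_{\widehat\cO}$ with $\rho^*\cO(n\cL)\cong\cO(n\cL_o)$. It is a point of $G(\widehat\cO)$, where $G=\Aut^0(X,\Delta)_{\rm red}$.

\emph{Step 4. The homomorphism $\pi:G\to A$ is surjective.}
Let $\mathcal F=f_*\cO(n\cL_o)$, and set
\[
\Sigma=\{(x,\alpha)\in\pi(G)\times\widehat A\mid t_x^*\mathcal F\otimes\cP_\alpha\cong\mathcal F\}.
\]
This subgroup is constructible, hence closed. Apply Step~3 at a geometric generic point $\eta$ of $\Spec\widehat\cO$. It shows that the image of $\Sigma$ in $\widehat A$ contains $n(\iota(\eta)-\iota(o))$. As $\iota(C)$ generates, $\Sigma\to\widehat A$ is surjective.

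On the other hand, $\Sigma\to\pi(G)$ has finite kernel. Indeed, choose a smooth projective curve $Z\to X$ whose image generates $A$. The pullback of $\mathcal F$ to $Z$ has rank $r>0$. If $\mathcal F\otimes\cP_\alpha\cong\mathcal F$, then taking determinants shows that $\cP_{r\alpha}$ is trivial on $Z$. This leaves finitely many $\alpha$. Therefore $\dim\pi(G)\ge\dim\Sigma\ge\dim A$.
\end{proof}

Recall that a group $G$ is \emph{anti-affine} if $H^0(G,\cO_G)=k$. Every connected algebraic group has an anti-affine normal subgroup with affine quotient, and in characteristic $p$ anti-affine groups are semi-abelian varieties \cite[Proposition~2.2]{Bri09}. So the group in the definition of homogeneity may be taken anti-affine and semi-abelian.

\begin{prop}\label{prop:hom}
Suppose that $f:X\to A$ is homogeneous for $(X,\Delta)$ under a semi-abelian variety $G$ with maximal torus $T$. Then $f$ satisfies \textup{(LT)}. If $T=1$, one can take $U_i=A'$. If $f$ is the Albanese morphism, then it is a fibration.
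\end{prop}

\begin{proof}
By Poincar\'e reducibility, after passing to a subgroup containing $T$ we may assume that $A'=G/T\to A$ is an isogeny. The $T$-torsor $G\to A'$ has sections $\tau_i$ on a Zariski open cover $\{U_i\}$. The maps
\[
X_0\times U_i\longrightarrow X\times_AU_i,\qquad(x,u)\longmapsto(\tau_i(u)x,u)
\]
are isomorphisms, and they respect every $G$-invariant closed subspace. Flatness descends along $A'\to A$. This proves the first two assertions.

Let $X\to Y\to A$ be the Stein factorization. The group $G$ acts on $Y$, and $T$ acts trivially because $Y\to A$ is finite. An orbit of $A'$ is closed of dimension $\dim Y$, so $Y$ is an abelian variety. If $f$ is the Albanese morphism, the universal property gives $Y=A$.
\end{proof}

\section{Proofs of the main results}

There is nothing to prove about homogeneity when $A=0$, so we assume $A\ne0$ in those parts of the proofs.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
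Let $\gamma$ be $f$-minimal for $B$ and $\gamma_0$. Put $\beta=f_*\gamma$ and $d=\dim X$.

\emph{Step 1. A nef class on $X\times\widehat A$.}
First we note that
\begin{equation}\label{eq:nondeg}
H\cdot\beta>0\quad\text{for every nonzero nef class }H\in N^1(A)_\R.
\end{equation}
Otherwise $f^*H\equiv0$, since $\gamma_0$ is interior. The sum map $X^j\to A$ is surjective for large $j$. The pullback of $H$ is nef and trivial on each factor, hence trivial, and so $H=0$.

The least $B$-degree of a lift is a convex, positively homogeneous function on $f_*\NE(X)$. The class $\beta$ lies in the relative interior of this cone, so the function has a supporting linear form at $\beta$. That is, there is $\theta\in N^1(A)_\R$ such that
\[
B-f^*\theta\ \text{ is nef},\qquad(B-f^*\theta)\cdot\gamma=0.
\]
Adding an ample divisor to $\theta$ and its pullback to $B$, we may assume that $\theta$ is ample. Define $\widehat\theta\in N^1(\widehat A)_\R$ by $\phi_\theta^*\widehat\theta=\theta$.

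If $n\theta$ is integral, the pullback of $\theta+\cP+\widehat\theta$ by $\mathrm{id}\times\phi_{n\theta}$ equals the pullback of $\theta$ by $(x,y)\mapsto x+ny$. So $\theta+\cP+\widehat\theta$ is nef, and by continuity this holds for real $\theta$. Therefore
\[
\mathcal B=B+\cP+\widehat\theta
\]
is nef on $X\times\widehat A$.

There is a class $\widetilde\gamma\in\NE(X\times\widehat A)$ which projects to $\gamma$ and satisfies
\[
\cP\cdot\widetilde\gamma=-2\,\theta\cdot\beta,\qquad H\cdot\widetilde\gamma=\phi_\theta^*H\cdot\beta\quad\text{for }H\in N^1(\widehat A)_\R.
\]
If $n\theta$ is integral, pull $\gamma$ back to $X\times_{A,[n]}A$, push it forward by $(x,y)\mapsto(x,-\phi_{n\theta}(y))$, and divide by $\deg[n]$. In general, approximate $\theta$ by rational classes. The resulting curve classes have bounded degree, and we take a limit point. In particular,
\[
\mathcal B\cdot\widetilde\gamma=B\cdot\gamma-2\,\theta\cdot\beta+\theta\cdot\beta=0.
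\]

\emph{Step 2. The inequality.}
Choose integers $m,r>0$ such that $L=r(mB+K_X+\Delta)$ is Cartier and all its twists by $\Pic^0$ are very ample. On $X\times\widehat A$, put
\[
\cL=L+rm\cP,\qquad\cM=m\mathcal B+K_X+\Delta=\tfrac1r\cL+m\widehat\theta.
\]
Let $\tau=(\tau_1,\tau_2):C\to X\times\widehat A$ be any smooth projective curve. We pull all classes back to $X\times C$ by $\tau_2$ and use Section~\ref{sec:slopes}.

Choose $g\in R$ of degree $\cL$ which does not vanish at $\tau_1\in X(\Omega)$. The restriction map $\cE(j\cL)\to\tau^*\cO(j\cL)$ does not kill $g^j$, so $\bar s(g)\le\cL\cdot\tau$. Apply Proposition~\ref{prop:val} to $g$ and its affine nonvanishing locus. By \eqref{eq:wg}, the resulting pair satisfies $\ell(\cL)\le\cL\cdot\tau$. Lemmas~\ref{lem:ell} and~\ref{lem:disc} now give
\begin{equation}\label{eq:main}
\cM\cdot\tau\ge\ell(\cM)\ge\ell(K_X+\Delta)\ge a_{X,\Delta}(v)\ge0.
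\end{equation}
Hence $\cM$ is nef, and $(K_X+\Delta)\cdot\gamma=\cM\cdot\widetilde\gamma\ge0$.

\emph{Step 3. $(1)\Rightarrow(2)$.}
Assume that $\cM\cdot\widetilde\gamma=0$. For $n\gg0$, the sheaf $\cE_n=p_{\widehat A*}\cO(n\cL)$ is locally free and commutes with base change. Put
\[
\xi_n=\frac{c_1(\cE_n)}{\rank\cE_n}+nrm\,\widehat\theta.
\]
Let $\delta_n$ be the constant of Lemma~\ref{lem:disc}(3) for the members of the linear systems $|n\cL_\alpha|$, $\alpha\in\widehat A$.

Take $\tau$ and $(v,w)$ as in Step~2. Choose a nonzero $u\in R$ of degree $n\cL$ with $s(u)=\mu_{\max}(\tau_2^*\cE_n)$. Since $s(u)\le w(u)$, formulas \eqref{eq:wg} and \eqref{eq:main} give
\[
\xi_n\cdot\tau\le v(\dv(u))+nr\,\ell(\cM)\le(\delta_n^{-1}+nr)\,\cM\cdot\tau.
\]
The constant does not depend on $\tau$. It follows that $\xi_n\cdot\widetilde\gamma\le0$.

By asymptotic Riemann--Roch, $\xi_n/n$ converges to a class $\xi\in N^1(\widehat A)_\R$. For every curve $C\to\widehat A$, the number $\xi\cdot C$ is a positive constant times $(\cM|_{X\times C})^{d+1}$. Thus $\xi$ is nef and $\phi_\theta^*\xi\cdot\beta\le0$. By \eqref{eq:nondeg}, $\xi=0$.

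Now let $\iota_0:C\to\widehat A$ be a curve which generates $\widehat A$. On $X\times C$, the class $\cM$ is nef and relatively ample, but not big. We claim that
\[
\lambda:=\sup_n\frac{\mu_{\max}(\cE(n\cL))}{n}\le-rm\,\widehat\theta\cdot C.
\]
Otherwise, Riemann--Roch on a Frobenius cover of $C$ shows that $\cM-\varepsilon\Phi$ is pseudo-effective for some $\varepsilon>0$, where $\Phi$ is a fiber. Since $\cM+\varepsilon\Phi$ is ample, $\cM$ would be big.

Consequently, every admissible pair satisfies
\[
\ell(\cL)-\lambda\ge r\,\ell(\cM)\ge\ell(\cM)\ge\ell(K_X+\Delta).
\]
Proposition~\ref{prop:aut}, applied to $L$ and $\iota=[rm]\circ\iota_0$, shows that $f$ is homogeneous. Then (LT) follows from Proposition~\ref{prop:hom}.

\emph{Step 4. The converse.}
Suppose that $f$ is homogeneous under a semi-abelian variety $G$, chosen so that $A'=G/T\to A$ is an isogeny. Call a Cartier divisor $D$ \emph{invariant} if $g^*D\sim D$ for all $g\in G(k)$. The Cartier multiples of $K_X+\Delta$ are invariant. If $D$ is invariant and $f$-ample, then the bundles $f_*\cO(nD)$ are translation-invariant, hence numerically flat. So $D$ is nef. By Riemann--Roch, also $D^{d_0+1}\cdot f^*\beta=0$, where $d_0=\dim X_0$.

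Suppose that $B\equiv cB_0+f^*H$, where $c>0$ and $B_0$ is invariant and $f$-ample. The class
\[
\gamma'=\frac{B_0^{d_0}\cdot f^*\beta}{B_0^{d_0}\cdot X_0}\in\NE(X)
\]
lifts $\beta$ and satisfies $B_0\cdot\gamma'=0$. By minimality, $B_0\cdot\gamma=0$. For small rational $\varepsilon>0$, both divisors $B_0\pm\varepsilon(K_X+\Delta)$ have invariant $f$-ample multiples, so they are nef. Hence $(K_X+\Delta)\cdot\gamma=0$.

There is always an ample $B$ of this form. Indeed, the normal variety $X$ has a $T$-linearized ample line bundle. Its restriction to $X_0$ induces a $G$-linearized, relatively ample line bundle on $X\times_AA'\cong G\times^TX_0$. Let $B_0$ be its norm along the finite flat equivariant morphism $X\times_AA'\to X$. Then $B_0$ is invariant and $f$-ample, and $B_0+f^*H$ is ample for $H$ ample. This proves $(2)\Rightarrow(1)$.

If $f$ is the Albanese morphism, every ample $B$ has this form, by the determinant argument of \cite[Theorem~4.1]{FZ26}. We may assume that $\mathcal F=f_*\cO(B)$ is locally free of positive rank. For $g\in G(k)$ we have $g^*\cO(B)\cong\cO(B)\otimes f^*P_g$ with $P_g\in\Pic^0(A)$. Therefore translation by $g$ takes $\mathcal F$ to $\mathcal F\otimes P_g$, and $B_0=(\rank\mathcal F)B-f^*\det\mathcal F$ is invariant.
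\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
(1) By \eqref{eq:pklt}, every divisorial valuation has positive log discrepancy. In particular $\lfloor\Delta\rfloor=0$. Let $a_X:X\to A$ be the Albanese morphism. Choose a curve $C\to\widehat A$ which generates $\widehat A$, and define $\cL$ and $\lambda$ as in Proposition~\ref{prop:aut}.

Let $(v,w)$ be admissible, and put $v_0=v|_{k(X)}$. By Lemma~\ref{lem:ell},
\[
a_{X,\Delta}(v_0)\le a_{X,\Delta}(v)\le\ell(K_X+\Delta)\le\sigma_{v_0}(N).
\]
The first term is finite, so \eqref{eq:pklt} forces $v_0$ to be trivial. Then $a_{X,\Delta}(v)=\ell(K_X+\Delta)=0$. The center of $v$ lies over the generic point of $X$, where $X_\Omega$ is smooth and $\Delta$ is zero. By Lemma~\ref{lem:disc}(1), $v$ is trivial.

Thus $\ell(\cL)$ is defined, and $s(g)\le w(g)=n\,\ell(\cL)$ for every nonzero $g\in R$ of degree $n\cL$. So $\lambda\le\ell(\cL)$, and \eqref{eq:hyp} holds. By Proposition~\ref{prop:aut}, $a_X$ is homogeneous. Every surjection onto an abelian variety factors through $a_X$, so it is homogeneous under the same group. We conclude by Proposition~\ref{prop:hom}.

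(2) Let $G\subset\Aut(X,\Delta)$ be an anti-affine subgroup which surjects onto $A$, and let $T$ be its maximal torus. For sufficiently divisible $m$ we have
\[
mN\sim mD+a_X^*P,\qquad P\in\Pic^0(A),
\]
with $|mD|$ free. The classes of $mN$ and $a_X^*P$ are fixed by $G$, hence so is that of $mD$. The resulting homomorphism $G\to\mathrm{PGL}(H^0(X,mD))$ is trivial because $G$ is anti-affine. So $|mD|$ contracts all orbits of $G$. In particular, $N$ has degree zero on the closure of any one-dimensional orbit of a subgroup of $G$.

We show that $T=1$. Otherwise some $\mathbb G_m\subset T$ acts faithfully on $X$. There is then an equivariant birational morphism
\[
\psi:\mathbb P^1\times Q\to X,
\]
with $Q$ smooth and not necessarily complete, and with the standard action on $\mathbb P^1$. Write $K_{\mathbb P^1\times Q}+\Delta'=\psi^*(K_X+\Delta)$. The divisor $\Delta'$ is preserved by $\mathbb G_m$, so its horizontal part is supported on $E_0=\{0\}\times Q$ and $E_\infty=\{\infty\}\times Q$. Taking degrees on a general $\mathbb P^1$ gives
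\[
a_{X,\Delta}(\ord_{E_0})+a_{X,\Delta}(\ord_{E_\infty})=N\cdot\mathbb P^1=0.
\]
This contradicts \eqref{eq:pklt}. Hence $T=1$, and Proposition~\ref{prop:hom} gives the product decomposition.

Finally, pull back along an orbit map $G\to X$. The line bundle $\cO(mN)$ becomes trivial because it is $G$-linearized, and $\cO(mD)$ becomes trivial because the orbit is contracted. So $P$ lies in the kernel of $\widehat A\to\widehat G$, which is finite. Therefore $N\sim_\Q D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
Let $v$ be a nontrivial valuation with finite log discrepancy. In both cases $a_{X,\Delta}(v)>0$ by Lemma~\ref{lem:disc}(1). In case (a) we have $\sigma_v(N)=0$, so \eqref{eq:pklt} holds.

In case (b), let $x$ be a closed point in the closure of the center of $v$. If $0\le\Gamma\sim_\Q\mu^*N+\varepsilon B$, then
\[
\mu^*\mu_*\Gamma=\Gamma+\varepsilon(\mu^*\mu_*B-B).
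\]
Apply Lemma~\ref{lem:disc}(2) to $\mu_*\Gamma$, take the infimum over $\Gamma$, and let $\varepsilon\to0$. We obtain
\[
\sigma_v(N)\le\sigma_x(N)\,a_{X,0}(v)<a_{X,0}(v).\qedhere
\]
\end{proof}

\begin{thebibliography}{EIM23}

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraization of formal moduli I}, in Global Analysis, Univ. Tokyo Press, 1969, 21--71.

\bibitem[Ber90]{Ber90} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011), 1205--1229.

\bibitem[Bri09]{Bri09} M.~Brion, \emph{Anti-affine algebraic groups}, J. Algebra 321 (2009), 934--952.

\bibitem[Bro12]{Bro12} S.~Brochard, \emph{Finiteness theorems for the Picard objects of an algebraic stack}, Adv. Math. 229 (2012), 1555--1585.

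\bibitem[Can20]{Can20} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, Pure Appl. Math. Q. 16 (2020).

\bibitem[Cao19]{Cao19} J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 1137--1154.

\bibitem[CP16]{CP16} S.~R.~Choi and J.~Park, \emph{Potentially non-klt locus and its applications}, Math. Ann. 366 (2016), 141--166.

\bibitem[CP21]{CP21} G.~Codogni and Zs.~Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021), 811--894.

\bibitem[Eji23]{Eji23} S.~Ejiri, \emph{Splitting of algebraic fiber spaces with nef relative anti-canonical divisor and decomposition of $F$-split varieties}, arXiv:2308.11145.

\bibitem[EIM23]{EIM23} S.~Ejiri, M.~Iwai and S.~Matsumura, \emph{On asymptotic base loci of relative anti-canonical divisors of algebraic fiber spaces}, J. Algebraic Geom. 32 (2023), 477--517.

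\bibitem[EP23]{EP23} S.~Ejiri and Zs.~Patakfalvi, \emph{The Demailly--Peternell--Schneider conjecture is true in positive characteristic}, arXiv:2305.02157.

\bibitem[FZ26]{FZ26} J.~Fan and L.~Zhang, \emph{The structure of varieties with nef anticanonical divisor in positive characteristic}, arXiv:2611.19691.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985), 1--46.

\bibitem[Knu71]{Knu71} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[Lan11]{Lan11} A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier 61 (2011), 2077--2119.

\bibitem[LX26]{LX26} Z.~Li and J.~Xu, \emph{Automorphism groups and homogeneous fibrations on projective varieties with nef anticanonical divisors}, arXiv:2609.09976.

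\bibitem[Muk78]{Muk78} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[NW23]{NW23} P.~Naumann and X.~Wu, \emph{Albanese map for K\"ahler manifolds with nef anticanonical bundle}, preprint, 2023.

\bibitem[PZ26]{PZ26} Zs.~Patakfalvi and M.~Zdanowicz, \emph{The weak Beauville--Bogomolov decomposition in characteristic $p\ge0$}, arXiv:1912.12742.

\bibitem[XZ20]{XZ20} C.~Xu and Z.~Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. 192 (2020), 1005--1068.

\bibitem[Zha26]{Zha26} Y.~Zhang, \emph{A criterion for associated bundles and the weak Beauville--Bogomolov decomposition}, arXiv:2608.10219.

\end{thebibliography}

\end{document}
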